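\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\QID}{Q_{\mathrm{ID}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\Link}{\textsc{Link}}

\title{The Submodular Goal Value of\\ Minimum Spanning Tree Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Stochastic MST Identification, the edges of a graph have hidden random weights in $\{0,1\}$ and are queried until a minimum spanning tree is known. Diwan, Hellerstein, Khanna and Song asked whether this problem has a submodular goal function whose goal value is polynomial in the number $m$ of edges. Such a function would make the greedy strategy an $O(\log m)$-approximation. The known bounds on the worst-case goal value were $\Omega(m^2)$ and $2^m$. We show that the answer is no, and we determine the goal value up to logarithmic factors in the exponent. Some simple graphs of maximum degree 3 require goal value $2^{\Omega(\sqrt m)}$, and goal value $2^{O(\sqrt m\log^{3/2}m)}$ suffices for every graph. For series-parallel graphs the worst-case goal value is $m^{\Theta(\log m)}$. Both lower bounds extend, for suitable edge probabilities, to the larger class of adaptive submodular functions. Since every fixed realization of the weights has goal value $O(m^2)$, the lower bounds need a new method. We obtain them from a random walk that moves between realizations.
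\end{abstract}

\section{Introduction}

Suppose we want a minimum spanning tree (MST) of a graph $G=(V,E)$ whose edge weights are hidden. Each weight is 0 or 1, the weights are independent, and we know the probability $p_e$ that edge $e$ has weight 1. A query reveals one weight. We may stop once some spanning tree is certain to be minimum, and we want to make few queries in expectation. Diwan, Hellerstein, Khanna and Song~\cite{DHKS} introduced this problem and named it MST-ID.

A standard route to approximation algorithms for such problems is the \emph{goal value approach} of Deshpande, Hellerstein and Kletenik~\cite{DHK}. One designs an integer-valued monotone submodular function of the answers seen so far, which reaches its maximum $Q$ exactly when querying may stop. The greedy strategy for this function is then an $O(\log Q)$-approximation. Let $\QID(G)$ be the least $Q$ that can be achieved for $G$, and let $m=|E|$.

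Whether $\QID(G)$ is polynomial in $m$ is one of the main open questions of~\cite{DHKS}. That paper shows that $\QID$ can be quadratic and observes that it is at most $2^m$. It also identifies an obstacle to better lower bounds. Earlier exponential bounds for Boolean functions~\cite{BDHK} can be proved inside a single realization of the hidden values. For MST-ID, every single realization has a goal function of value $O(m^2)$. A superpolynomial lower bound must therefore combine constraints from different realizations.

We resolve the question, with nearly matching bounds.

\vspace{2mm}
{\bf \noindent General graphs}~~
The largest goal value of an $m$-edge graph satisfies
\[
2^{\Omega(\sqrt m)}\ \le\ \max_G \QID(G)\ \le\ 2^{O(\sqrt m\,\log^{3/2}m)}
\]
(Theorems~\ref{thm:lower} and~\ref{thm:upper}). So the best approximation factor that the goal value approach can certify on all graphs is $m^{1/2+o(1)}$. The gap between the adaptive goal value and the goal values of individual realizations can be exponential in $\sqrt m$.

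\vspace{2mm}
{\bf \noindent Series-parallel graphs}~~
Polynomial goal value already fails for series-parallel graphs, and hence for planar graphs. We prove a lower bound of $m^{\Omega(\log m)}$ for series-parallel graphs (Theorem~\ref{thm:sp}). We also prove an upper bound of $m^{O(w\log m)}$ for graphs of treewidth $w$ (Theorem~\ref{thm:tw}), which matches it when $w=2$.

\vspace{2mm}
{\bf \noindent Adaptive submodularity}~~
Golovin and Krause~\cite{GK} require only that \emph{expected} gains diminish, and they allow the function to depend on the probabilities. Both lower bounds hold for this larger class when the probabilities are suitably skewed. Some condition on the probabilities is needed: if every $p_e$ is $1/2$, an adaptive submodular function of goal value $m$ exists (Proposition~\ref{prop:half}).

\vspace{2mm}
Our lower bounds limit what can be proved from goal values. They do not show that MST-ID is hard to approximate, or that the greedy strategy itself performs badly.

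The lower bounds come from a one-player game on partial realizations. A move tries to reverse the state of a small group of edges. It usually succeeds, but sometimes it leaves the group unqueried, and further moves are needed to make that group irrelevant. Submodularity implies that the distance to the goal does not decrease in expectation during play. If the player can reach a certificate with probability $1-\delta$, the goal value is therefore at least $1/\delta$. We build graphs in which the pending repairs form a stack whose height has negative drift.

For the upper bounds, we show that the number of maximal forests in the remaining minor gives a goal function. This number is too large in general. It becomes small once no short cycle meets a small cut in a way that still requires a query. A patching lemma lets us treat these two stages separately.

\subsection{Related work}

MST identification with queries was first studied in an adversarial setting by Erlebach et al.~\cite{EHKMR}; see also Megow, Mei{\ss}ner and Skutella~\cite{MMS}. Diwan, Hellerstein, Megow and Schl\"oter~\cite{DHMS} solve the offline verification problem for matroids. In the stochastic setting, \cite{DHKS} gives a constant-factor approximation for simple planar graphs and an $O(\log m)$-approximation for non-adaptive strategies. The latter uses one goal function per realization, following Brody et al.~\cite{BDHL}.

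Bach et al.~\cite{BDHK} studied the goal values of Boolean functions systematically. The $O(\log Q)$ guarantee for the greedy strategy is proved in~\cite{INZ,HKP} for submodular functions, and in~\cite{ACHN} for adaptive submodular functions.

Our upper bounds use three familiar ideas. Counting the possibilities not yet ruled out is a common source of goal functions~\cite{DHK,GK}. Adding a strictly submodular function to repair violations of submodularity appears in Narasimhan and Bilmes~\cite{NB}. The argument relating girth to the number of independent cycles is due to Erd\H{o}s and P\'osa~\cite{EP}.

\section{Preliminaries}

\subsection{Basic definitions and notation}

{\bf \noindent Graphs and certificates.}
Graphs may have loops and parallel edges. The input graph $G$ is connected and has $m\ge2$ edges. Logarithms are to base 2. The \emph{rank} of a graph or edge set is the size of a maximal forest in it, and its \emph{nullity} is its number of edges minus its rank.

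A \emph{partial realization} is a vector $\beta\in\{0,1,*\}^E$, where a \emph{starred} edge is one not yet queried. We write $\beta\preceq\gamma$ if $\gamma$ agrees with $\beta$ on the unstarred edges of $\beta$. We write $\beta_{e\leftarrow s}$ for the result of giving $e$ the value $s$. We call $\beta$ a \emph{certificate} if one spanning tree is minimum for every $\alpha\in\{0,1\}^E$ with $\beta\preceq\alpha$.

The minor $G_\beta$ is obtained by contracting the 0-edges and deleting the 1-edges. A starred edge is a loop of $G_\beta$ iff its ends are joined by a path of 0-edges. It is a bridge of $G_\beta$ iff every cycle of $G$ through it contains a 1-edge. If it is neither, we call it \emph{essential}.

\vspace{2mm}
{\bf \noindent Goal functions.}
A function $g$ on partial realizations is \emph{monotone} if $g(\beta)\le g(\gamma)$ whenever $\beta\preceq\gamma$. It is \emph{submodular} if
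\[
g(\beta_{e\leftarrow s})-g(\beta)\ \ge\ g(\gamma_{e\leftarrow s})-g(\gamma)
\]
whenever $\beta\preceq\gamma$, $\gamma_e=*$ and $s\in\{0,1\}$. A \emph{submodular goal function} for $G$ is a monotone submodular $g$ with values in $\{0,1,\dots,Q\}$ such that $g(*,\dots,*)=0$, and $g(\beta)=Q$ iff $\beta$ is a certificate. The least possible $Q$ is $\QID(G)$.

Given probabilities $p$, the expected gain of a starred edge is
\[
\Delta_e(\beta)=p_e\,g(\beta_{e\leftarrow1})+(1-p_e)\,g(\beta_{e\leftarrow0})-g(\beta).
\]
A \emph{$p$-adaptive goal function} with goal value $Q$ is a monotone function $g$ with real values in $[0,Q]$ such that:
\begin{itemize}
\item $g=Q$ on certificates, and $g\le Q-1$ elsewhere;
\item $\Delta_e(\beta)\ge\Delta_e(\gamma)$ whenever $\beta\preceq\gamma$ and $\gamma_e=*$.
\end{itemize}
This is the adaptive submodular setting of~\cite{GK,ACHN}, with the gap below the goal scaled to 1. A submodular goal function is $p$-adaptive for every $p$.

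\subsection{Basic properties of certificates and goal functions}

\begin{lemma}[{\cite[Lemma 2.2]{DHKS}}]\label{lem:cert}
A partial realization $\beta$ is a certificate iff $G_\beta$ has no essential edge.
\end{lemma}

Suppose $G$ is obtained from $G'$ by contracting edges. Fix those edges to 0 in a goal function for $G'$, of either kind, and subtract the resulting initial value. By Lemma~\ref{lem:cert}, this gives a goal function for $G$ whose goal value is no larger. Thus \emph{lower bounds for $G$ carry over to $G'$}.

We will use this in two ways. Subdividing every edge twice makes a graph simple and keeps it series-parallel if it was so. If we first replace each vertex by a path with one vertex per incident edge end, we also get maximum degree 3. Both operations multiply the number of edges by at most a constant.

\section{A game that bounds goal value from below}

Let $H$ be a connected loopless graph whose edges, called \emph{gadgets}, are each labeled \emph{bundle} or \emph{chain}. For $k\ge2$, form $H^{(k)}$ by replacing each bundle with $k$ parallel edges and each chain with a path of $k$ edges.

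Call 1 the \emph{likely value} of a bundle edge and 0 the likely value of a chain edge. Let $p^\varepsilon$ be the probability vector under which each edge takes its likely value with probability $1-\varepsilon$.

A gadget can be in one of three states.
\begin{center}
\begin{tabular}{llll}
\toprule
 & \emph{fresh} & \emph{flipped} & \emph{stuck}\\
\midrule
bundle & one edge 0, the rest 1 & all edges 1 & all edges $*$\\
chain & one edge 1, the rest 0 & all edges 0 & all edges $*$\\
\bottomrule
\end{tabular}
\end{center}
Fresh bundles and flipped chains are \emph{conducting}: they contain a path of 0-edges between their ends. Flipped bundles and fresh chains are \emph{blocked}: every path through them uses a 1-edge.

A \emph{configuration} $x$ gives each gadget a state. It defines a random partial realization $\beta(x)$ of $H^{(k)}$, in which the exceptional edge of each fresh gadget is chosen uniformly and independently.

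A stuck bundle is \emph{settled} if its ends are joined by a path of conducting gadgets. Its edges are then loops of the minor. A stuck chain is \emph{settled} if every cycle of $H$ through it contains a blocked gadget. Its edges are then bridges. Hence, if all stuck gadgets are settled, $\beta(x)$ is always a certificate.

\vspace{2mm}
{\bf \noindent The repair game.}
Fix a chain $c_*$ whose ends are joined by a path of bundles.
\begin{enumerate}
\item Initially $c_*$ is stuck and all other gadgets are fresh.
\item In each move, the player \emph{tests} a fresh gadget. Independently of the past, it becomes stuck with probability $1/k$ and flipped otherwise.
\item The player may stop at any time, and wins if every stuck gadget is then settled.
\end{enumerate}
A flip changes the value of an edge, so a play of the game does not stay within one realization.

\begin{lemma}\label{lem:game}
Suppose some strategy makes at most $N$ tests and wins with probability at least $1-\delta$, where $\delta>0$. For $0<\varepsilon\le1/2$, every $p^\varepsilon$-adaptive goal function for $H^{(k)}$ has goal value
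\[
Q\ \ge\ \frac1{\delta+2\varepsilon N}.
\]
In particular, $\QID(H^{(k)})\ge1/\delta$.
\end{lemma}

\begin{proof}
Let $g$ be such a function, and put $h=Q-g$. Then $0\le h\le Q$, and $h$ does not increase when edges are assigned. Let $s$ be the likely value of an edge $e$. Whenever $\beta_e=*$,
\[
0\ \le\ \Delta_e(\beta)-(1-\varepsilon)\bigl(h(\beta)-h(\beta_{e\leftarrow s})\bigr)\ \le\ \varepsilon Q .
\]
Since expected gains diminish and $1-\varepsilon\ge1/2$, for $\beta\preceq\gamma$ with $\gamma_e=*$ we obtain
\begin{equation}\label{eq:dim}
h(\gamma)-h(\gamma_{e\leftarrow s})\ \le\ h(\beta)-h(\beta_{e\leftarrow s})+2\varepsilon Q .
\end{equation}

Consider a gadget with edges $e_1,\dots,e_k$, and fix the values of all edges outside it. Let $\beta^j$ give the likely value to $e_1,\dots,e_j$ and leave the other edges of the gadget starred. The gadget is stuck in $\beta^0$ and flipped in $\beta^k$. Let $\gamma^j$ leave $e_j$ starred and give the likely value to the other $k-1$ edges. Since $\beta^{j-1}\preceq\gamma^j$, inequality~\eqref{eq:dim} gives
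\[
h(\gamma^j)-h(\beta^k)\ \le\ h(\beta^{j-1})-h(\beta^j)+2\varepsilon Q .
\]
Averaging over $j$, the right side telescopes, and
\[
\frac1k\sum_{j=1}^k h(\gamma^j)\ \le\ \frac1k\,h(\beta^0)+\Bigl(1-\frac1k\Bigr)h(\beta^k)+2\varepsilon Q .
\]
The fresh state with exceptional edge $e_j$ extends $\gamma^j$, so its $h$-value is at most $h(\gamma^j)$.

Define $\bar h(x)=\Ex[h(\beta(x))]$. Averaging the last display over the exceptional edges of the other fresh gadgets shows that one test lowers $\bar h$ by at most $2\varepsilon Q$ in expectation.

In the initial configuration, the edges of $c_*$ form a cycle of length $k\ge2$ in the minor, so $\bar h\ge1$. In the final configuration, $\bar h=0$ if the player wins, and $\bar h\le Q$ otherwise. Hence $1-2\varepsilon NQ\le\delta Q$. For the last claim, apply this to a submodular goal function and let $\varepsilon\to0$.
\end{proof}

\section{Lower bounds on submodular goal values}

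\subsection{General graphs}

\begin{theorem}\label{thm:lower}
For every $N\ge1$ there is a graph $G$ with $5(N^2+N+1)$ edges and
\[
\QID(G)\ \ge\ (5/4)^N .
\]
For a suitable $p$, every $p$-adaptive goal function for $G$ has goal value at least $\frac12(5/4)^N$. Consequently, both kinds of goal value can be $2^{\Omega(\sqrt m)}$ on simple graphs with at most $m$ edges and maximum degree 3.
\end{theorem}

\begin{proof}
{\bf The graph.}
The graph $H$ has a root $r$. For each $0\le a\le N$ it has a \emph{line} $a$, which is a path
\[
r=v_{a,a},\ v_{a,a+1},\ \dots,\ v_{a,N}=z_a .
\]
Different lines share only the root, and $z_N=r$. For each $0\le a<t\le N$ there are two gadgets:
\begin{itemize}
\item a bundle $b_{a,t}$ joining $v_{a,t-1}$ to $v_{a,t}$, which is an edge of line $a$;
\item a chain $c_{a,t}$ joining $v_{a,t}$ to the tip $z_t$ of line $t$.
\end{itemize}
Finally, the chain $c_*$ joins $r$ to $z_0$. There are $N^2+N+1$ gadgets. Let $G=H^{(5)}$.

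\vspace{2mm}
{\bf \noindent The strategy.}
Number the tests $1,2,\dots$, and let $t$ always denote the number of the current test. The player runs $\Cut(0)$ and gives up if it has not returned after $N$ tests.
\begin{itemize}
\item $\Cut(a)$: Test $b_{a,t}$. If it flips, return. Otherwise call $\Link(a)$, and then repeat.
\item $\Link(a)$: Test $c_{a,t}$. If it flips, return. Otherwise call $\Cut(t)$, and then repeat.
\end{itemize}
Each test uses a new second index, so it is applied to a fresh gadget. The tested gadget exists because $\Cut(a)$ starts after test $a$. We record two facts.
\begin{enumerate}
\item[(i)] Gadgets with first index $a$ are tested only by $\Cut(a)$ and its calls to $\Link(a)$.
\item[(ii)] For $a\ge1$, at most one gadget with second index $a$ is ever tested. The call $\Cut(a)$ is made only if that gadget is a chain and becomes stuck, and it is made at most once.
\end{enumerate}

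We claim that the player wins if $\Cut(0)$ returns. In that case all calls have returned.

\vspace{2mm}
{\bf \noindent Stuck chains are settled.}
Let $c$ be a stuck chain. Either $c=c_{a',a}$ for some $a'<a$, or $c=c_*$ and we put $a=0$. The call $\Cut(a)$ ended when some bundle $b_{a,t}$ flipped. Let $S=\{v_{a,t},\dots,v_{a,N}\}$. The gadgets with exactly one end in $S$ are:
\begin{itemize}
\item the bundle $b_{a,t}$, which is flipped;
\item the chains $c_{a,t'}$ with $t'\ge t$, which are fresh by (i) and (ii);
\item the chains leading to the tip $z_a$, namely $c$ and others that are fresh by (ii).
\end{itemize}
All of these except $c$ are blocked. A cycle through $c$ must cross the boundary of $S$ a second time, so $c$ is settled.

\vspace{2mm}
{\bf \noindent Stuck bundles are settled.}
Suppose the stuck bundles on line $a$ are $b_{a,t_1},\dots,b_{a,t_j}$, with $t_1<\dots<t_j$. Let $b_{a,t_{j+1}}$ be the bundle whose flip ended $\Cut(a)$. All other bundles on the line are fresh. In particular, $v_{a,a},\dots,v_{a,t_1-1}$ are joined to $r$ by conducting gadgets.

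For $1\le i\le j$, the $i$th call to $\Link(a)$ ended when a chain $c_{a,s}$ flipped, where $t_i<s<t_{i+1}$. By (ii), $\Cut(s)$ was never called, so all bundles of line $s$ are fresh. The chain $c_{a,s}$ and line $s$ thus form a conducting path from $v_{a,s}$ to $r$. The vertices $v_{a,t_i},\dots,v_{a,t_{i+1}-1}$ include $v_{a,s}$ and are connected by fresh bundles, so they too are joined to $r$.

It follows that both ends of each $b_{a,t_i}$ are joined to $r$ by conducting gadgets. This proves the claim.

\vspace{2mm}
{\bf \noindent The probability of winning.}
The number of unfinished calls starts at 1. Each test raises it by one with probability $1/5$ and lowers it by one with probability $4/5$. Let $X_t$ be a random walk with these steps and $X_0=1$, continued after it hits zero. The player loses only if $X_N\ge1$, and
\[
\Pr[X_N\ge1]\ \le\ \Ex\bigl[2^{X_N-1}\bigr]=\Bigl(\frac15\cdot2+\frac45\cdot\frac12\Bigr)^N=\Bigl(\frac45\Bigr)^N .
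\]
Apply Lemma~\ref{lem:game} with $\delta=(4/5)^N$, taking $\varepsilon=\delta/(2N)$ for the adaptive statement. The final assertion follows from the remarks after Lemma~\ref{lem:cert}.
\end{proof}

\subsection{Series-parallel graphs}

In the graph above, all calls draw on a common supply of lines. If each possible call has its own gadgets instead, the graph becomes series-parallel.

\begin{theorem}\label{thm:sp}
For every $d\ge1$ there is a series-parallel graph $G$ with $4^d$ edges and $\QID(G)\ge2^{d(d-1)}$. For a suitable $p$, every $p$-adaptive goal function for $G$ has goal value at least half this bound. Consequently, both kinds of goal value can be $m^{\Omega(\log m)}$ on simple series-parallel graphs with at most $m$ edges.
\end{theorem}

\begin{proof}
We define two-terminal networks $A_d$ and $B_d$. In $A_0$ the two terminals coincide, and $B_0$ consists of two terminals and no gadgets. For $d\ge1$, using disjoint copies, let
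\begin{align*}
A_d&=\mathrm{series}\bigl(\mathrm{parallel}(\text{a bundle},\,B_{d-1}),\ A_{d-1}\bigr),\\
B_d&=\mathrm{parallel}\bigl(\mathrm{series}(\text{a chain},\,A_{d-1}),\ B_{d-1}\bigr).
\end{align*}
Each network has $2^d-1$ gadgets. Call a network \emph{conducting} if it has a conducting path between its terminals, and \emph{blocked} if every path between its terminals contains a blocked gadget. By induction, a fresh $A_d$ is conducting and a fresh $B_d$ is blocked. Let $H$ consist of $A_d$ and a chain $c_*$ joining its terminals.

The player runs $\Cut(A_d)$ and gives up if any call is made with $d=0$.
\begin{itemize}
\item $\Cut(A_d)$: Test the displayed bundle. If it flips, return. Otherwise call $\Link(B_{d-1})$, then $\Cut(A_{d-1})$, and return.
\item $\Link(B_d)$: Test the displayed chain. If it flips, return. Otherwise call $\Cut(A_{d-1})$, then $\Link(B_{d-1})$, and return.
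\end{itemize}
By induction, a network is blocked when $\Cut$ returns from it and conducting when $\Link$ returns from it. After a flip, this holds because the subnetworks are fresh. Otherwise it follows from the second recursive call. No network is touched after its call returns.

Suppose the top call returns. Each stuck bundle is then parallel to a conducting network. Every cycle through a stuck chain, including $c_*$, crosses a blocked network from terminal to terminal. So the player wins.

Let $f_d$ be the larger of the two probabilities of giving up during a call at level $d$. Then $f_0=1$ and $f_d\le(2/k)f_{d-1}$. Take $k=2^d$ and $G=H^{(k)}$, which has $4^d$ edges. Apply Lemma~\ref{lem:game} with $\delta=2^{-d(d-1)}$, $N=2^d$ and, for the adaptive statement, $\varepsilon=\delta/(2N)$. Subdividing edges gives the final assertion.
\end{proof}

\section{Upper bounds on submodular goal values}

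It is convenient to work with the distance to the goal. A \emph{deficit function} is a map $h$ from partial realizations to nonnegative integers that does not increase when edges are assigned and satisfies
\begin{equation}\label{eq:square}
h(\beta)-h(\beta_{e\leftarrow s})-h(\beta_{f\leftarrow t})+h(\beta_{e\leftarrow s,\,f\leftarrow t})\ \ge\ 0
\end{equation}
for all distinct starred edges $e,f$ and all $s,t\in\{0,1\}$.

Summing~\eqref{eq:square} over one assignment at a time shows that $-h$ is submodular. So if the zeros of $h$ are exactly the certificates, then $h(*,\dots,*)-h$ is a submodular goal function, and $\QID(G)\le\max h$. Sums of deficit functions are deficit functions. So is $\max(h-R,0)$ for an integer $R$, because $y\mapsto\max(y-R,0)$ is convex and nondecreasing.

\subsection{Counting maximal forests}

Let $\tau(\beta)$ be the number of maximal forests of $G_\beta$.

\begin{lemma}\label{lem:tau}
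For any graph, connected or not, $\tau-1$ is a deficit function. It vanishes exactly when $G_\beta$ has no essential edge.
\end{lemma}

\begin{proof}
Every maximal forest contains all bridges and no loops. An essential edge lies in some maximal forest and is missing from another. This proves the second statement.

Say that a maximal forest of $G_\beta$ \emph{agrees} with $e\leftarrow0$ if it contains $e$, and with $e\leftarrow1$ if it omits $e$. If $e$ is essential, the maximal forests after the assignment correspond bijectively to those that agree with it. If $e$ is not essential, assigning it does not change $\tau$. In both cases $\tau$ does not increase.

Loops remain loops and bridges remain bridges when other edges are assigned. So if $e$ or $f$ is not essential, \eqref{eq:square} holds with equality.

Now suppose both are essential. Let $\mathcal F_e$ and $\mathcal F_f$ be the sets of maximal forests that agree with $e\leftarrow s$ and with $f\leftarrow t$. If $f$ is still essential after $e$ is assigned, then $\tau(\beta_{e\leftarrow s,f\leftarrow t})=|\mathcal F_e\cap\mathcal F_f|$. Otherwise this value is $|\mathcal F_e|$, which is at least as large. Thus the left side of~\eqref{eq:square} is at least $\tau(\beta)-|\mathcal F_e\cup\mathcal F_f|\ge0$.
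\end{proof}

In particular, $\QID(G)$ is less than the number of spanning trees of $G$.

\subsection{Patching two deficit functions}

The next lemma lets us pay for a deficit function only where another one already vanishes.

\begin{lemma}\label{lem:patch}
Let $h_1,h_2$ be deficit functions and let $A,B\ge1$ be integers. Suppose that $h_1\le A$ everywhere and that $h_2\le B$ wherever $h_1=0$. Then there is a deficit function $h\le2(m+1)^2AB$ that vanishes exactly where both $h_1$ and $h_2$ vanish.
\end{lemma}

\begin{proof}
Let $u(\beta)$ be the number of starred edges, and define
\[
F=(u+1)^2h_1,\qquad h=B\,F+\min(h_2,B).
\]
This $h$ does not increase under assignments, and it has the stated bound and zeros. It remains to check~\eqref{eq:square}.

If $h_1(\beta)=0$, then $h=h_2$ on all extensions of $\beta$, and we are done. Otherwise, let $x,x_e,x_f,x_{ef}$ be the four values of $h_1$ in~\eqref{eq:square}, and let $u=u(\beta)\ge2$. We have $x\ge1$, $x_e+x_f\le x+x_{ef}$ and $x_{ef}\le x$. The left side of~\eqref{eq:square} for $F$ is therefore
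\[
(u+1)^2x-u^2(x_e+x_f)+(u-1)^2x_{ef}\ \ge\ (2u+1)x-(2u-1)x_{ef}\ \ge\ 2 .
\]
For $\min(h_2,B)$ it is at least $-B$, since that function is nonincreasing with values in $[0,B]$. So for $h$ it is positive.
\end{proof}

\subsection{General graphs}

We need the following form of the Erd\H{o}s--P\'osa argument~\cite{EP}.

\begin{lemma}\label{lem:girth}
If a graph has at most $m$ edges and each of its cycles has more than $\ell$ edges, then its nullity is at most $(m/\ell)(2\log m+2)$.
\end{lemma}

\begin{proof}
Suppose the graph has a cycle. Repeatedly delete vertices of degree at most 1 and suppress vertices of degree 2, so that each remaining edge stands for a path. The result has at most $m$ vertices, and it has a loop or minimum degree at least 3. Breadth-first search finds in it a cycle of at most $2\log m+2$ edges.

Delete the corresponding paths from the original graph. This removes more than $\ell$ edges and lowers the nullity by at most one per path. After at most $m/\ell$ such rounds no cycle remains.
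\end{proof}

\begin{theorem}\label{thm:upper}
Every connected graph $G$ with $m$ edges has $\QID(G)\le2^{O(\sqrt m\,\log^{3/2}m)}$.
\end{theorem}

\begin{proof}
Let $\ell=\lceil\sqrt{m\log m}\,\rceil$. For $X\subseteq V$, let $\partial X$ be the set of edges of $G$ with exactly one end in $X$. An \emph{obstruction} is a pair $(C,D)$ of edge sets such that $C$ is a cycle, $D=\partial X$ for some $X$, $C\cap D\ne\emptyset$, and $|C|,|D|\le\ell$. It is \emph{alive} in $\beta$ if $C$ has no 1-edge and $D$ has no 0-edge.

Let $h_1(\beta)$ be the number of alive obstructions, so $h_1\le(m+1)^{2\ell}$. An obstruction that survives each of two assignments survives both together. Hence $h_1$ is a deficit function. If $(C,D)$ is alive, then any edge of $C\cap D$ is starred. It is not a bridge of $G_\beta$ because of $C$, and not a loop because of $D$. So $h_1$ vanishes on all certificates.

Now suppose $h_1(\beta)=0$. We bound $\tau(\beta)$. Each vertex of $G_\beta$ is the vertex set $X$ of a component of 0-edges. Call it \emph{small} if $|\partial X|\le\ell$ and \emph{large} otherwise. There are at most $n'=2m/\ell$ large vertices. Let $E'$ be the set of non-loop edges of $G_\beta$ that have a small end, and let $\nu$ be the nullity of $E'$ in $G_\beta$.

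Let $Z$ be a maximal forest of the 0-edges of $G$. The subgraph $Z\cup E'$ of $G$ also has nullity $\nu$. Any cycle $C$ in it contains an edge of $E'$, and so meets $\partial X$ for a small $X$. The cycle $C$ has no 1-edge and $\partial X$ has no 0-edge. As no obstruction is alive, $|C|>\ell$. By Lemma~\ref{lem:girth},
\[
\nu\ \le\ (m/\ell)(2\log m+2).
\]

A maximal forest $T$ of $G_\beta$ is determined by the two sets $T\setminus E'$ and $E'\setminus T$. The first is a forest on the large vertices, so it has at most $n'$ edges. Since $|T|$ is at least the rank $|E'|-\nu$ of $E'$, the second has at most $\nu+n'$ edges. Therefore
\[
\tau(\beta)\ \le\ (m+1)^{\nu+2n'}=(m+1)^{O(\sqrt{m\log m})}.
\]

Apply Lemma~\ref{lem:patch} to $h_1$ and $h_2=\tau-1$. By Lemmas~\ref{lem:cert} and~\ref{lem:tau}, the resulting deficit function vanishes exactly on the certificates. Its maximum is $(m+1)^{O(\sqrt{m\log m})}$.
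\end{proof}

We do not claim that this goal function can be evaluated in polynomial time.

\subsection{Graphs of bounded treewidth}

\begin{theorem}\label{thm:tw}
Every connected graph $G$ with $m$ edges and treewidth $w\ge1$ has $\QID(G)\le m^{O(w\log m)}$.
\end{theorem}

The proof applies Lemma~\ref{lem:patch} once for each level of a balanced decomposition of $G$. It is given in Appendix~\ref{app:tw}. Series-parallel graphs have treewidth at most 2, so together with Theorem~\ref{thm:sp} this determines their worst-case goal value as $m^{\Theta(\log m)}$.

\section{Adaptive goal values for uniform probabilities}

The adaptive lower bounds use probabilities very close to 0 and 1. They fail at the other extreme.

\begin{proposition}\label{prop:half}
If $p_e=1/2$ for all $e$, then $G$ has a $p$-adaptive goal function with goal value $m$.
\end{proposition}

The proof is in Appendix~\ref{app:half}. The result is closely related to the observation in~\cite{DHKS} that, for these probabilities, all strategies that query only essential edges have the same expected cost. With Theorem~\ref{thm:lower}, it shows that adaptive submodularity can lower the goal value of a graph from $2^{\Omega(\sqrt m)}$ to $m$.

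\section{Open problems}

Three structural questions remain. (1) What is the largest goal value of a planar graph? Our bounds are $m^{\Omega(\log m)}$ and $2^{O(\sqrt m\log^{3/2}m)}$, and the construction of Theorem~\ref{thm:lower} is not planar. (2) Can the goal value be $2^{\Omega(m)}$ for a general matroid? Lemmas~\ref{lem:tau} and~\ref{lem:patch} extend to matroids, but Lemma~\ref{lem:girth} does not. (3) Can the factor $\log^{3/2}m$ be removed from the exponent in Theorem~\ref{thm:upper}?

\begin{thebibliography}{99}

\bibitem{ACHN} H. Al-Thani, Y. Cui, B. Harris, and V. Nagarajan. Minimum cost adaptive submodular cover. arXiv:2208.08351.

\bibitem{BDHK} E. Bach, J. Dusart, L. Hellerstein, and D. Kletenik. Submodular goal value of Boolean functions. \emph{Discrete Applied Mathematics} 238, 2018.

\bibitem{Bod} H. L. Bodlaender. NC-algorithms for graphs with small treewidth. In \emph{Proc. WG 1988}, LNCS 344.

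\bibitem{BDHL} E. J. R. Brody, H. Diwan, L. Hellerstein, and T. Lidbetter. On extensions of the unanimous vote problem. arXiv:2609.36508, 2026.

\bibitem{DHK} A. Deshpande, L. Hellerstein, and D. Kletenik. Approximation algorithms for stochastic submodular set cover with applications to Boolean function evaluation and min-knapsack. \emph{ACM Transactions on Algorithms} 12(3), 2016.

\bibitem{DHKS} H. Diwan, L. Hellerstein, S. Khanna, and J. Song. Stochastic minimum spanning tree identification with binary weights. arXiv:2610.40844, 2026.

\bibitem{DHMS} H. Diwan, L. Hellerstein, N. Megow, and J. Schl\"oter. Optimal verification of a minimum-weight basis in an uncertainty matroid. arXiv:2512.17116, 2025.

\bibitem{EP} P. Erd\H{o}s and L. P\'osa. On the maximal number of disjoint circuits of a graph. \emph{Publicationes Mathematicae Debrecen} 9, 1962.

\bibitem{EHKMR} T. Erlebach, M. Hoffmann, D. Krizanc, M. Mihal\'ak, and R. Raman. Computing minimum spanning trees with uncertainty. In \emph{Proc. STACS}, 2008.

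\bibitem{GK} D. Golovin and A. Krause. Adaptive submodularity: theory and applications in active learning and stochastic optimization. \emph{Journal of Artificial Intelligence Research} 42, 2011.

\bibitem{HKP} L. Hellerstein, D. Kletenik, and S. Parthasarathy. A tight bound for stochastic submodular cover. \emph{Journal of Artificial Intelligence Research} 71, 2021.

\bibitem{INZ} S. Im, V. Nagarajan, and R. van der Zwaan. Minimum latency submodular cover. \emph{ACM Transactions on Algorithms} 13(1), 2016.

\bibitem{MMS} N. Megow, J. Mei{\ss}ner, and M. Skutella. Randomization helps computing a minimum spanning tree under uncertainty. \emph{SIAM Journal on Computing} 46(4), 2017.

\bibitem{NB} M. Narasimhan and J. Bilmes. A submodular-supermodular procedure with applications to discriminative structure learning. In \emph{Proc. UAI}, 2005.

\end{thebibliography}

\appendix

\section{Deferred proof for bounded treewidth}\label{app:tw}

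\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Bodlaender~\cite{Bod} showed that an $n$-vertex graph of treewidth $w$ has a rooted binary tree decomposition of depth $O(\log n)$ with bags of size at most $\kappa=3w+3$. Assign each edge of $G$ to a bag containing its ends. Attach the edges assigned to a bag as the leaves of a balanced binary tree of copies of that bag, duplicating bags to keep the whole tree binary. Then discard subtrees with no edges and suppress nodes with one child.

We obtain a binary tree of depth $O(\log m)$ whose leaves are the edges of $G$. Call the set $X$ of edges below a node a \emph{cluster}. A \emph{boundary vertex} of $X$ is a vertex incident with edges both inside and outside $X$. Every boundary vertex lies in the bag of the node, so there are at most $\kappa$ of them.

Let $G[X]$ be the subgraph formed by $X$, and let $\tau_X(\beta)$ be the number of maximal forests of $G[X]_\beta$. This number depends only on the values of $\beta$ in $X$. Put $R=(m+1)^\kappa$. By Lemma~\ref{lem:tau}, $\max(\tau_X-R,0)$ is a deficit function. We need two estimates.

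\vspace{2mm}
{\bf \noindent (a) If $\beta$ is a certificate for $G$, then $\tau_X(\beta)\le R$.}
Let $J$ be the subgraph of $G_\beta$ formed by the starred edges of $X$. It has only loops and bridges, so it has a unique maximal forest. Apart from isolated vertices, $J$ is obtained from $G[X]_\beta$ by identifying some boundary vertices, which lowers the rank by at most $\kappa$. Every maximal forest of $G[X]_\beta$ spans $J$. It therefore consists of the maximal forest of $J$ and at most $\kappa$ further edges. There are at most $R$ choices for these.

\vspace{2mm}
{\bf \noindent (b) If $X$ has children $X_1,X_2$, then $\tau_X\le R^2\,\tau_{X_1}\tau_{X_2}$.}
Let $T$ be a maximal forest of $G[X]_\beta$. Then $T\cap X_i$ is a forest of $G[X_i]_\beta$. A path can leave and re-enter $X_i$ only at boundary vertices, so $T\cap X_i$ spans $G[X_i]_\beta$ once all these vertices are identified. Hence $T\cap X_i$ is obtained from a maximal forest of $G[X_i]_\beta$ by removing at most $\kappa$ edges. This leaves at most $R\,\tau_{X_i}$ possibilities for it.

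\vspace{2mm}
We now construct deficit functions $h^{(0)},h^{(1)},\dots$ such that $h^{(j)}(\beta)=0$ iff $\tau_X(\beta)\le R$ for every cluster $X$ of height at most $j$. A leaf cluster has $\tau_X=1$, so we take $h^{(0)}=0$. For $j\ge1$, let
\[
H_j=\sum_{X\text{ of height }j}\max(\tau_X-R,0).
\]
There are at most $m$ clusters of height $j$. By (b), $H_j\le mR^4$ wherever $h^{(j-1)}=0$. Let $h^{(j)}$ be the result of applying Lemma~\ref{lem:patch} to $h^{(j-1)}$ and $H_j$. Each such step multiplies the upper bound, initially 1, by at most $2(m+1)^2mR^4=m^{O(w)}$.

After $O(\log m)$ steps we have included the root cluster $E$. The function obtained vanishes on all certificates by (a), and $\tau\le R$ wherever it vanishes. One more application of Lemma~\ref{lem:patch}, with $h_2=\tau-1$, gives a deficit function whose zeros are exactly the certificates. Its maximum is $m^{O(w\log m)}$.
\end{proof}

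\section{Deferred proof for uniform probabilities}\label{app:half}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Let $S$ be the set of starred edges of $\beta$, let $\rho$ be the rank function of $G_\beta$, and let $A$ be a uniformly random subset of $S$. Define
\[
h(\beta)=4\,\Ex[\rho(A)]-2\rho(S)=2\,\Ex\bigl[\rho(A)+\rho(S\setminus A)-\rho(S)\bigr].
\]
The second form shows that $0\le h\le2\,\Ex|A|\le m$. Loops and bridges contribute nothing to $h$, so assigning them leaves $h$ unchanged, and $h=0$ on certificates.

Let $e$ be essential, and put $\pi=\Ex[\rho(A\cup\{e\})-\rho(A\setminus\{e\})]\in[0,1]$. Deleting $e$ lowers $\Ex[\rho(A)]$ by $\pi/2$ and leaves $\rho(S)$ unchanged, so it lowers $h$ by $2\pi$. Contracting $e$ lowers $\Ex[\rho(A)]$ by $1-\pi/2$ and $\rho(S)$ by 1, so it lowers $h$ by $2(1-\pi)$.

Thus $g=m-h$ is monotone. Its expected gain $\Delta_e(\beta)$ is 1 if $e$ is essential and 0 otherwise. An edge that is not essential never becomes essential, so expected gains diminish. Finally, if $\beta$ is not a certificate, some edge has expected gain 1, and hence $g(\beta)\le m-1$.
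\end{proof}

\end{document}
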